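\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Ev}{\mathrm{Ev}}

\title{Selling Supplemental Information about Many Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
I study a data broker who sells information about $N$ independent records to a decision maker who privately owns a signal about each of them. With one record, efficient surplus extraction is known to hold for two actions and for diagonal payoffs, and to fail in general. I show that once $N$ exceeds a finite threshold, it holds exactly in every decision problem. This covers every finite type space, and every totally bounded type space whose positive valuations are bounded away from zero. Neither condition can be dropped. When payoffs are private as well, I determine the limit of the optimal revenue for every type distribution. It equals the optimal revenue from one record when the decision maker must prove that she owns the signal she reports. No interactive mechanism earns more.

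\medskip
\noindent\textbf{Keywords:} Selling Information, Surplus Extraction, Multidimensional Screening, Hard Evidence, Secrecy
\end{abstract}

\section{Introduction}

A firm that buys a data append has a file with one row for each customer. It buys further columns and then makes a decision about every row. The data broker typically does not know which columns the firm already has. How much does this ignorance cost him?

\citet{Sk} studies this question for a single decision. The decision maker's type is a signal, and the broker posts a menu of signals that may be arbitrarily correlated with hers. That paper shows that the broker extracts the efficient surplus if there are two actions or if payoffs are diagonal. It also gives a three-action example in which he cannot. The answer thus appears to depend on the fine structure of payoffs.

I keep that model and let the decision maker face the same problem on $N$ independent records. The first result is that the structure of payoffs then ceases to matter. In every decision problem, if $N$ is large enough, a posted menu leads every type to the optimal action on every record and leaves no type any rent (Proposition~\ref{p:exact}). Extraction is exact, and the type space may be a continuum. I require only that it be totally bounded and that positive valuations be bounded away from zero. Every finite type space qualifies.

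The second result allows the payoff function to be private too, so that rents are generally unavoidable. For every joint distribution of signals and payoffs, the optimal revenue per record converges to the value of a one-record problem with \emph{hard evidence}, in which the decision maker can conceal data but cannot claim data she lacks (Proposition~\ref{p:evidence}). The same value bounds the revenue of every protocol with communication, inspection of her data or state-contingent payments. Posted menus are therefore asymptotically optimal among all these mechanisms. In particular, with a known payoff function, revenue converges to the efficient surplus under every distribution over signals.

These results do not come from types averaging out. The type is drawn once, and the dispersion of valuations per record is the same for every $N$. They come from a product that only the owner of a given signal can use. The broker sorts the records into anonymous groups of equal size and encrypts one label per group, using the decision maker's own data as the key. Types who are far from knowing the key learn almost nothing. Types who almost know it are the main obstacle to exact extraction. The construction makes each of their rare mistakes spoil two whole groups, which outweighs what they would save by imitation.

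Two limits should be stated at the outset. I do not solve the one-record problem. The number of records required also depends on the type space, and Proposition~\ref{p:limits} shows that it must.

\subsection{Illustrative examples}

\subsubsection{A monopolist with two consumers}\label{s:ex}

A consumer's value is $2$, $3$ or $6$ with equal probabilities, and a monopolist charges one of these prices. Full information yields $11/3$ per consumer. An uninformed monopolist earns $2$. An informed one, who knows whether the value is $6$, earns $10/3$. Their valuations for full information are $5/3$ and $1/3$. This is an instance of the counterexample in \citet{Sk}.

With one consumer, the least revealing way to serve the informed type is to report ``low'' at value $2$, ``high'' at value $3$, and a fair coin toss at value $6$. This report is worth $1/2$ to the uninformed type. It costs $1/3$, so she earns a rent.

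With two consumers, let the broker reverse the report on each consumer whenever the \emph{other} has value $6$. The informed type undoes the reversals and loses nothing. The uninformed type's posterior on a consumer is $(\frac49,\frac29,\frac13)$ or $(\frac29,\frac49,\frac13)$, with equal probabilities. She earns $2$ or $7/3$, so the reports are worth only $1/6$ per consumer to her. The broker now extracts the efficient surplus by selling these reports at $1/3$ per consumer and full information at $5/3$.

\subsubsection{A monopolist who can break the code}

With many consumers, one might reverse all reports together, according to a bit that only the informed type knows. Add a third type, who knows which consumers have value $2$. She reads the bit off any such consumer and decodes the whole list. She then identifies half of the consumers with value $6$ and gains $1/2>1/3$ per consumer. A key cannot be reused carelessly against a buyer who has data of her own.

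Suppose instead that the broker forms groups of $100$ consumers with the same value, and encrypts the value of each group with a fresh key. He needs few keys. The third type recognizes the groups with value $2$, but she knew those values already. All other groups look alike to her. Grouping works in this way against all types at once.

\medskip
Section 2 discusses earlier work and Section 3 sets out the model. Section 4 contains the construction and the results, and Section 5 concludes. All proofs are in the Appendix.

\section{Related Literature}

The model and the notion of efficient surplus extraction are those of \citet{Sk}, which represents signals as in \citet{GK}. In \citet{BBS} the buyer's type is an interim belief. In \citet{HZZ} it is an information structure. In both, the information sold is conditionally independent of the buyer's own, and the buyer generally keeps rents. \citet{BKP} extract the full surplus under a rank condition, using contingent payments in the manner of \citet{CM}. \citet{Kr} obtains full extraction by randomizing over the information disclosed. My menus use fixed prices and no communication after the purchase.

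The closest work on secrecy is \citet{CFG}. For a single draw, they show that a public message can reveal $X$ to someone who knows $Y$, and nothing to someone who does not, if and only if $\sum_xP(y\mid x)\le1$ for every $y$. One version of their paper applies this to surplus extraction by a seller of data. The idea of using the buyer's data as a key is therefore not mine. What I add is that with enough records no such condition is needed, and that one product can deter a continuum of differently informed types.

\citet{SC} show that a very short key can make a message useless to an uninformed eavesdropper who is judged by average loss. \citet{SCP} reach that conclusion with side information, provided the receiver's is suitably stronger than the eavesdropper's. \citet{CK} derive keys from side information known to the encoder. Here the intended buyer may be much less informed than her imitators, and incentive constraints must hold exactly even for imitators arbitrarily close to her.

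The construction borrows several classical devices. It uses the one-time pad \citep{Sh} and parities to strengthen secrecy \citep{Wy}. Groups of equal size are a form of homophonic substitution \citep{JKM}. Obtaining a secret bit from an announced pair resembles the card protocols of \citet{FPR}.

\citet{Ar} and \citet{JS} reduce information rents by linking many problems with independent types. When the type is the same in every problem, repetition ordinarily gains nothing \citep{BB}. Finally, the benchmark in Proposition~\ref{p:evidence} is a problem of partial verification in the sense of \citet{GL}. Its proof uses the familiar device of discounting all prices proportionally \citep{BBHM,MP}.

\section{Model}

There is a finite set of states $\Omega$ with prior $\mu$, and a set $A$ of $m\ge2$ actions. Payoffs $u:A\times\Omega\to[0,1]$ are normalized, except in numerical examples. Following \citet{Sk}, I assume that each state $\omega$ has a unique optimal action $a^*(\omega)$. Hence
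\[
\kappa=\min_{\omega}\ \min_{a\ne a^*(\omega)}\big[u(a^*(\omega),\omega)-u(a,\omega)\big]>0 .
\]

\subsection{Information}

A \emph{record} is a pair $z=(\omega,x)$, where $\omega\sim\mu$ and $x$ is independent and uniform on $[0,1]$. A \emph{signal} $\pi$ is a finite measurable partition of $\Omega\times[0,1]$, and $\pi(z)$ is its message at $z$. The set of signals is $\Pi$, and $\pi\vee\pi'$ denotes the join. The error in guessing one signal from another is
\[
e(\tau\mid\pi)=\min_\varphi\ P\big(\tau(z)\ne\varphi(\pi(z))\big).
\]
I say that $\pi$ \emph{refines} $\tau$ if $e(\tau\mid\pi)=0$.

There are $N$ independent records $z_1,\dots,z_N$. A decision maker of type $\pi$ observes $\pi(z_i)$ for every $i$. The broker can sell any \emph{$N$-record signal} $\Sigma$, that is, any finite-valued function of the records and of independent randomization. After seeing all messages, the decision maker chooses $a_1,\dots,a_N$ and receives $\frac1N\sum_iu(a_i,\omega_i)$ less the price.\footnote{This is an instance of the model of \citet{Sk}, with states $\Omega^N$ and actions $A^N$. One uniform variable encodes $x_1,\dots,x_N$ and the broker's randomization.}

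\subsubsection{Value of supplemental information}

Let $U(\pi)$ be the highest expected payoff on one record with signal $\pi$, and let $\overline U=\E\,u(a^*(\omega),\omega)$. The \emph{valuation} of type $\pi$ is
\[
R(\pi)=\overline U-U(\pi).
\]
Let $V_N(\Sigma\mid\pi)$ be her highest expected payoff with $\Sigma$, minus $U(\pi)$. I write $V(\sigma\mid\pi)$ when $N=1$. Type $\pi$ can always guess $\tau$ and act on the guess, so
\begin{equation}\label{e:guess}
R(\pi)\le R(\tau)+e(\tau\mid\pi).
\end{equation}

\subsection{Data broker's problem}

The type is drawn from a distribution $F$ on $\T\subseteq\Pi$. The broker posts a menu $\{(\Sigma(\pi),t(\pi))\}_{\pi\in\T}$, and the decision maker chooses before any message is realized. The menu is \emph{feasible} if
\[
V_N(\Sigma(\pi)\mid\pi)-t(\pi)\ \ge\ \max\big\{0,\ V_N(\Sigma(\pi')\mid\pi)-t(\pi')\big\}
\qquad\text{for all }\pi,\pi'\in\T .
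\]
Let $\Rev_N(F)$ be the supremum of $\int t\,dF$ over feasible menus. It is at most the efficient surplus $\int R\,dF$.

For measurability, label the messages of each signal $1,\dots,k$. If two signals have the same $k$, let their distance $d$ be the expected total variation distance between their messages, given the records. Otherwise let $d=1$. Type distributions, and the menus in the definition of $\Rev_N$, are Borel for this metric.

\section{Analysis}

I first construct the product that the broker sells and bound its value to every type. I then treat known payoffs, private payoffs, and the limits of the results.

\begin{definition}
The broker \emph{extracts the efficient surplus} from $\T$ with $N$ records if some feasible menu has $V_N(\Sigma(\pi)\mid\pi)=t(\pi)=R(\pi)$ for every $\pi\in\T$.
\end{definition}

\subsection{Locked signals}

The construction takes three signals as inputs:
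\begin{itemize}
\item a \emph{key} $\tau\in\Pi$;
\item a \emph{content} $\sigma$, which is a one-record signal, possibly randomized;
\item a \emph{grid} $\gamma\in\Pi$, which reveals the state and has $g$ messages.
\end{itemize}
Identify the messages of $\tau$ and of $\sigma$ with elements of $Q=\{0,1\}^h$, where $h\ge1$, and order $Q$ arbitrarily. Put $q=2^h$ and $\ell=2h+1$. The \emph{label} $y_i$ is the message of $\sigma$ on record $i$, drawn independently across records.

Fix positive integers $r$ and $b$, and let $B=\lfloor N/(2b+\ell r)\rfloor$. The first $B\ell r$ records are \emph{key records}. They are divided into $B$ \emph{slots}, each made of $\ell$ \emph{batches} of $r$ records. The next $L=2bB$ records are \emph{main records}. The \emph{locked signal} $\Sigma$ consists of the following announcements.

\begin{enumerate}
\item \emph{Bits.} For each key record let $c_i=(\tau(z_i),y_i)$, and draw an independent decoy $\tilde c_i$ uniformly from $Q^2$. If their first coordinates agree, announce $c_i$ and set $\beta_i=0$. Otherwise announce the unordered pair $\{c_i,\tilde c_i\}$, and set $\beta_i=1$ if $c_i$ has the larger first coordinate and $\beta_i=0$ if not. The \emph{bit} of a batch is the sum of its $\beta_i$ modulo $2$. Bits are not announced. The first bit of a slot is its \emph{swap bit}, and the other $2h$ form its \emph{pad}.

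\item \emph{Groups.} The \emph{class} of a main record is $(\gamma(z_i),y_i)$. Within each class, form as many disjoint \emph{groups} of exactly $b$ records as possible, uniformly at random. Then match all the groups into \emph{couples} uniformly at random, leaving one out if their number is odd. Announce the groups and couples as unordered sets of indices, without their classes. Announce the label of every record that is neither a key record nor in a couple.

\item \emph{Encryption.} There are at most $B$ couples. Assign them to distinct slots in the order of their smallest indices. For each couple, list the labels of its two groups, again by smallest index. Exchange the two labels if the swap bit is $1$, add the pad modulo $2$, and announce the result.
\end{enumerate}

A type who refines $\tau$ recognizes $c_i$ in each announced pair. She learns every bit, and therefore \emph{the label of every record}.

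To study other types, call a decision maker's own messages and the announcements on a batch her \emph{view} of that batch.

\begin{lemma}\label{l:bit}
Fix a type $\pi$. Using only the data of a batch and independent randomization, one can define an event that its bit is \emph{hidden}. Conditional on this event, the bit is uniform and independent of her view. The event has probability
\[
p\ \ge\ 1-\exp\big(-r\,e(\tau\mid\pi)/q^2\big).
\]
\end{lemma}

The proof is in Appendix~\ref{a:bit}. The next lemma says that the groups themselves are almost worthless. Let $s_i$ be a fixed function of the class of record $i$, and regard $s$ as a one-record signal. Any further information is carried by finite-valued \emph{tags} $v_i$, which may be blank. A main record is \emph{plain} if it lies in a group whose tags are all blank.

\begin{lemma}\label{l:group}
Suppose that the joint law of the main records, labels, tags and groups is invariant under permutations of the indices. A decision maker who observes the groups and every $(s_i,v_i)$ has expected total payoff on the main records at most
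\[
L\,U(s)+\tfrac12\sqrt{gqL}+\E\,\#\{\text{main records that are not plain}\}.
\]
\end{lemma}

The proof is in Appendix~\ref{a:group}. Together, the two lemmas bound the value of a locked signal to every type that the grid approximates.

\begin{lemma}\label{l:value}
Let $\eps\in(0,1)$ and suppose that
\begin{equation}\label{e:cond}
b\ge\ell r/\eps,\qquad N\ge 6bgq/\eps,\qquad e(\pi\mid\gamma)\le\eps/b .
\end{equation}
Then, for every payoff function with values in $[0,1]$:
\begin{itemize}
\item[a.] $V_N(\Sigma\mid\pi)\ge V(\sigma\mid\pi)-\eps-\ell r\,e(\tau\mid\pi)$;
\item[b.] $V_N(\Sigma\mid\pi)\le V(\sigma\mid\pi)+4\eps$;
\item[c.] $V_N(\Sigma\mid\pi)\le 4\eps+\ell\exp\big(-r\,e(\tau\mid\pi)/q^2\big)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{a:value}.

\subsection{Known payoffs}

To extract the efficient surplus, the broker takes the optimal action as the content. As the key he takes the action that the intended type would choose without him.

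For a finite type space, Lemma~\ref{l:value}(c) is enough. With a continuum it is not. An imitator's valuation may exceed the price by an amount $\delta$ much smaller than $1/N$, while she guesses the key with error $\delta$. She then decodes everything with probability close to one. Deterring her requires a loss proportional to her error, with no additive slack. For independent records $z$ and $z'$, define
\[
\chi(\pi)=P\big(\pi(z)=\pi(z')\ \text{and}\ a^*(\omega)\ne a^*(\omega')\big).
\]

\begin{lemma}\label{l:near}
Suppose that the content is $a^*(\omega)$ and that \eqref{e:cond} holds. With $p$ as in Lemma~\ref{l:bit},
\[
V_N(\Sigma\mid\pi)\ \le\ R(\pi)-\tfrac{\kappa}{2}\,p\,\big(\chi(\pi)-4\eps\big).
\]
\end{lemma}

The proof is in Appendix~\ref{a:near}.

\subsubsection{Intuition behind Lemma \ref{l:near}}

In a fraction of about $\chi(\pi)$ of the couples, the two groups look identical to type $\pi$ but call for different actions. If she misses the swap bit of such a couple, nothing else tells her which group is which, and she errs on half of its records in expectation. A swap bit depends on $r$ key records, so a small guessing error $\delta$ hides it with probability of order $r\delta$. By \eqref{e:guess}, imitation saves her at most $\delta$. One large value of $r$ therefore deters all nearby types.

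\subsubsection{Efficient surplus extraction}

\begin{definition}
A type space $\T$ is \emph{totally bounded} if for every $\eta>0$ some $\gamma\in\Pi$ satisfies $e(\pi\mid\gamma)\le\eta$ for all $\pi\in\T$.
\end{definition}

A finite type space is totally bounded, since one can take the join of its types. So is the continuum of all signals defined by at most $K$ cutoffs in each state, since one can take a fine uniform grid.

\begin{proposition}\label{p:exact}
Fix any decision problem. Let $\T$ be totally bounded, and suppose there is $\rho\in(0,1]$ such that every $\pi\in\T$ has $R(\pi)=0$ or $R(\pi)\ge\rho$. Then there is $N_0$ such that the broker extracts the efficient surplus from $\T$ for every $N\ge N_0$. In particular, this holds for every finite type space.
\end{proposition}

The proof is in Appendix~\ref{a:exact}. The menu does not depend on $F$, and $N_0$ is explicit. For finite $\T$, it is polynomial in $m$, $1/\kappa$, $1/\rho$ and the number of messages in the join of all types with the state. For signals with at most $K$ cutoffs in each state, it is polynomial in $m$, $1/\kappa$, $1/\rho$, $|\Omega|$ and $K$.

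\subsection{Private payoffs}

Now let a type be a pair $\theta=(\pi_\theta,u_\theta)$, drawn from any Borel distribution $F$ on $\Pi\times[0,1]^{A\times\Omega}$. Optimal actions need not be unique. Feasibility and $\Rev_N(F)$ are defined as before.

\begin{definition}
An \emph{evidence mechanism} is a Borel menu that satisfies every participation constraint, and in which $\theta$ weakly prefers her own item to that of $\theta'$ whenever $\pi_\theta$ refines $\pi_{\theta'}$. Let $\Ev_N(F)$ be the supremum of revenue over evidence mechanisms with $N$ records.
\end{definition}

This benchmark also bounds richer selling procedures. Consider any finite protocol, run before the actions are chosen, in which the parties exchange messages, the decision maker may show her data, and payments depend on the transcript and the records. An optimal strategy of $\theta'$ generates a transcript, which is an $N$-record signal, and an expected payment. Any type whose signal refines $\pi_{\theta'}$ can copy that strategy. With voluntary participation, these transcripts and expected payments form an evidence mechanism.

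\begin{proposition}\label{p:evidence}
For every $F$ and every $N$, $\Rev_N(F)\le\Ev_N(F)\le\Ev_1(F)$. Moreover,
\[
\lim_{N\to\infty}\Rev_N(F)=\Ev_1(F),
\]
and the limit is approached by finite menus of locked signals.
\end{proposition}

The proof is in Appendix~\ref{a:evidence}. The proposition removes all incentive constraints between types whose signals are not nested. In two leading cases the remaining problem has a closed-form value, with no restriction on the distribution of signals.

\begin{corollary}\label{c:closed}
Fix $u$, and let $R$ be the associated valuation.
\begin{itemize}
\item[a.] If every type has payoff $u$, then $\Rev_N(F)\to\int R\,dF$.
\item[b.] If $u_\theta=v\,u$, where $v\in[0,1]$ is private and independent of $\pi_\theta$, then
\[
\Rev_N(F)\to\Big(\max_{w\in[0,1]}w\,P(v\ge w)\Big)\int R\,dF .
\]
\end{itemize}
\end{corollary}

The proof is in Appendix~\ref{a:closed}. In both cases the broker earns in the limit what he would earn if he observed the decision maker's signal.

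\subsection{Limits of extraction}

\begin{proposition}\label{p:limits}
\leavevmode
\begin{itemize}
\item[a.] There is a decision problem such that, for every $N$, some finitely supported $F$ has $\Rev_N(F)\le\frac45\int R\,dF$. The valuations take two positive values that do not depend on $N$.
\item[b.] In the pricing problem of Section~\ref{s:ex}, there is a totally bounded type space from which the broker cannot extract the efficient surplus for any $N$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{a:limits}. The union over $N$ of the supports in part (a) shows that Proposition~\ref{p:exact} fails without total boundedness. Part (b) shows that it fails without the bound $\rho$. Part (a) also shows that convergence in Proposition~\ref{p:evidence} is not uniform in $F$.

\section{Conclusion}

For a single decision, whether a data broker can extract the efficient surplus depends on the payoff matrix. For a large file of decisions it does not. The broker can design a product that works only in combination with the data the buyer claims to own. Her claim then serves as evidence, although he never inspects her data.

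The argument relies on the broker's ability to correlate his signal with hers, on independent records, and on all decisions being made before any state is revealed. The number of records needed for $J$ arbitrary types remains open. With the decision problem and $\rho$ fixed, the proof of Proposition~\ref{p:limits} gives a lower bound of order $\log J$. The upper bound in Proposition~\ref{p:exact} can be exponential in $J$, even when each type has few messages.

\section{Appendix}

\subsection{Proof of Lemma \ref{l:bit}}\label{a:bit}

\begin{proof}
Consider one key record. Let $w$ be her view of it, and put $f(w,j)=P(\text{view}=w,\ \beta_i=j)$. Given $(w,j)$, declare the record hidden with probability $\min\{f(w,0),f(w,1)\}/f(w,j)$. Conditional on $w$ and on the record being hidden, $\beta_i$ is uniform. The record is hidden with probability $2\sum_w\min\{f(w,0),f(w,1)\}$.

Write $P(s,c)=P(\pi(z_i)=s,\ c_i=c)$. Suppose that $c$ and $c'$ have different first coordinates. For the view $w=(s,\{c,c'\})$, the two values of $f(w,\cdot)$ are $P(s,c)/q^2$ and $P(s,c')/q^2$. Let $c^*(s)$ maximize $P(s,\cdot)$, and let $\varphi(s)$ be its first coordinate. Keeping only the views $(s,\{c,c^*(s)\})$ gives
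\[
P(\text{record hidden})\ \ge\ \frac{2}{q^2}\,P\big(\tau(z)\ne\varphi(\pi(z))\big)\ \ge\ \frac{e(\tau\mid\pi)}{q^2}.
\]

Declare the bit of a batch hidden if one of its records is hidden. Given the views and the set of hidden records, the $\beta_i$ are independent, and the hidden ones are uniform. Their sum is therefore uniform. Finally, $1-p\le(1-e(\tau\mid\pi)/q^2)^r\le\exp(-r\,e(\tau\mid\pi)/q^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{l:group}}\label{a:group}

\begin{proof}
Fix a realization $I$ of her information, and two plain records $i,j$ with $s_i=s_j$. Some permutation of the indices takes $i$ to $j$ and leaves $I$ unchanged. If the records are in the same group, transpose them. Otherwise exchange their groups, which have the same size, the same constant value of $s$, and blank tags. By invariance, $\omega_i$ and $\omega_j$ have the same law given $I$.

Hence some optimal strategy plays $\alpha_I(s_i)$ on every plain record, for a function $\alpha_I$. Its realized total payoff is at most
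\[
\max_\alpha\sum_{i\text{ main}}u(\alpha(s_i),\omega_i)+\#\{\text{main records that are not plain}\}.
\]
Let $\Delta$ be the total variation distance between the empirical and the true distribution of the classes of the main records. Both $s_i$ and $\omega_i$ are functions of the class, so the maximum is at most $L(U(s)+\Delta)$. There are at most $gq$ classes, so
\[
\E\Delta\le\tfrac12\sum_{\text{classes }c}\sqrt{P(c)/L}\le\tfrac12\sqrt{gq/L}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:value}}\label{a:value}

\begin{proof}
There are at most $N\ell r/(2b)\le\eps N/2$ key records. Fewer than $2b+\ell r\le3b$ records are neither key nor main. At most $bgq$ main records are ungrouped, and at most $b$ are in an unmatched group. Since $4b+bgq\le3bgq\le\eps N/2$,
\begin{equation}\label{e:out}
\#\{\text{records not in a couple}\}\le\eps N .
\end{equation}
Let $\varphi$ attain $e(\pi\mid\gamma)$, and call a record \emph{irregular} if $\pi(z_i)\ne\varphi(\gamma(z_i))$. Then
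\begin{equation}\label{e:irr}
\E\,\#\{\text{records in a group with an irregular member}\}\le bN\,e(\pi\mid\gamma)\le\eps N .
\end{equation}
Also $\frac12\sqrt{gqL}\le\eps N$, because $b\ge1/\eps$ gives $N\ge gq/\eps^2$.

\medskip\noindent
\emph{Part a.} Let her guess $\tau$ optimally on each key record, decode accordingly, and apply an optimal rule for $\pi\vee\sigma$. A slot contains a wrong guess with probability at most $\ell r\,e(\tau\mid\pi)$. Compared with knowing every label, she loses at most $1$ on each record that is outside the couples or whose slot contains a wrong guess. The claim follows from \eqref{e:out}.

\medskip\noindent
\emph{Part b.} Give her all labels, and all data and decoys of the records that are not main. The latter are independent of the main records. Given the groups, so are the couples. Her information about the main records therefore reduces to the groups and the pairs $(\pi(z_i),y_i)$.

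Apply Lemma~\ref{l:group} with $s_i=(\varphi(\gamma(z_i)),y_i)$. Let the tag be $\pi(z_i)$ on irregular records and blank otherwise. We have $U(s)\le U(\pi\vee\sigma)+\eps$. Bound the payoff by $1$ on records that are not main. By \eqref{e:out} and \eqref{e:irr}, her average payoff is at most $U(s)+3\eps\le U(\pi\vee\sigma)+4\eps$.

\medskip\noindent
\emph{Part c.} Call a slot \emph{sealed} if all its pad bits are hidden. Call a main record \emph{exposed} unless it lies in a couple with a sealed slot. Tell her which slots are sealed, all bits of the other slots, and the labels of all exposed records. By Lemma~\ref{l:bit}, the encrypted announcements of the sealed slots are uniform, and independent of the main records and of everything else she sees. They can be discarded.

Given the groups, the couples and all data on the key records are independent of the main records. Her information about the main records therefore reduces to the groups, her own messages, the set of exposed records and their labels. The matching is uniform, and slots are sealed independently with a common probability. So the joint law of these objects and the main records is invariant under permutations of the indices.

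Apply Lemma~\ref{l:group} with $s_i=\varphi(\gamma(z_i))$. Let the tag report $\pi(z_i)$ if the record is irregular and $y_i$ if it is exposed, and be blank if it is neither. We have $U(s)\le U(\pi)+\eps$. The expected number of records in couples with unsealed slots is at most $2h(1-p)N$. Counting as in part (b), her average payoff is at most $U(\pi)+4\eps+2h(1-p)$. Lemma~\ref{l:bit} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:near}}\label{a:near}

\begin{proof}
Call two groups \emph{twins} if $\pi$ is constant on their union and their labels differ. Let $X$ be the number of unordered pairs of twins.

In expectation, $\chi(\pi)N(N-1)$ ordered pairs of records have the same message under $\pi$ and different optimal actions. Call a record \emph{bad} unless it lies in a group on which $\pi$ is constant. By \eqref{e:out} and \eqref{e:irr}, there are at most $2\eps N$ bad records in expectation. Each belongs to $2(N-1)$ ordered pairs. Every remaining pair of the kind just counted lies in two twin groups. Thus
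\[
2b^2\,\E X\ \ge\ (\chi(\pi)-4\eps)\,N(N-1).
\]
If there are $M$ groups, any two of them form a couple with probability at least $1/M\ge b/(N-1)$. A couple contains $2b$ records, so the expected number of records in couples of twins is at least $(\chi(\pi)-4\eps)N$. Each swap bit is hidden with probability $p$, independently of the main records and the matching. Hence the expected number of records in couples of twins with a hidden swap bit is at least $p(\chi(\pi)-4\eps)N$.

Now tell her which swap bits are hidden, and give her all other bits. By Lemma~\ref{l:bit}, she sees the two labels of a couple with a hidden swap bit in an independent, uniformly random order. Her information about the main records reduces to:
\begin{itemize}
\item her own messages, the groups and the couples;
\item the set of couples with a hidden swap bit, and the unordered pair of labels of each;
\item the labels of all other main records.
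\end{itemize}
The joint law of this information and the main records is invariant under permutations of the indices.

Fix a realization of this information, and in it a couple of twins with a hidden swap bit. Exchanging the two groups leaves the realization unchanged. Each record of the couple therefore has each of two distinct optimal actions with conditional probability $1/2$. Whatever she plays on it, her conditional expected loss relative to the optimal action is at least $\kappa/2$. Losses on all other records are nonnegative. Her expected average payoff is thus at most $\overline U-\frac\kappa2p(\chi(\pi)-4\eps)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:exact}}\label{a:exact}

\begin{proof}
\emph{A uniform bound on $\chi$.} Choose $\gamma_0$ with $e(\pi\mid\gamma_0)\le\rho/2$ for all $\pi\in\T$, and let $k$ be its number of messages. Every type then has a set of at most $k$ messages with total probability at least $1-\rho/2$.

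Take $\pi\in\T$ with $R(\pi)\ge\rho$. Write $P(s,a)=P(\pi(z)=s,\ a^*(\omega)=a)$ and $x_s=P(s)-\max_aP(s,a)$. Playing the most likely optimal action shows that $\sum_sx_s\ge R(\pi)\ge\rho$. Since $x_s\le P(s)$, at most $k$ of the $x_s$ already sum to $\rho/2$ or more. By the Cauchy--Schwarz inequality,
\[
\chi(\pi)=\sum_{s,a}P(s,a)\big(P(s)-P(s,a)\big)\ge\sum_sP(s)\,x_s\ge\sum_sx_s^2\ge\frac{\rho^2}{4k}.
\]

\emph{The menu.} Let $h=\lceil\log_2m\rceil$ and
\[
\eps=\frac{\rho^2}{32k},\qquad
r=\Big\lceil\frac{q^2}{\kappa\eps}\ln\frac{\ell}{\eps}\Big\rceil,\qquad
b=\Big\lceil\frac{\ell r}{\eps}\Big\rceil .
\]
Choose $\gamma$ with $e(\pi\mid\gamma)\le\eps/b$ for all $\pi\in\T$, and refine it so that it reveals the state. Let $g$ be its number of messages and put $N_0=\lceil6bgq/\eps\rceil$. Then \eqref{e:cond} holds for all types and all $N\ge N_0$.

A type with $R(\pi)=0$ receives no information and pays nothing. For any other type $\pi$, let $\tau_\pi(z)$ be an action that is optimal given $\pi(z)$. Note that $R(\tau_\pi)=R(\pi)$. Let $\Sigma(\pi)$ be the locked signal with key $\tau_\pi$, content $a^*(\omega)$ and grid $\gamma$, and let $t(\pi)=R(\pi)$. Type $\pi$ refines her key, so she learns every optimal action and has zero rent.

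\emph{Incentives.} It remains to show that $V_N(\Sigma(\pi)\mid\pi')\le R(\pi)$ for all $\pi,\pi'\in\T$. This is immediate if either valuation is zero. Otherwise put $\delta=e(\tau_\pi\mid\pi')$ and $\xi=r\delta/q^2$.

\smallskip\noindent
\emph{Case 1: $\delta>\kappa\eps$.} Then $\xi\ge\ln(\ell/\eps)$, and Lemma~\ref{l:value}(c) gives
\[
V_N(\Sigma(\pi)\mid\pi')\le5\eps\le\rho\le R(\pi).
\]

\noindent
\emph{Case 2: $\delta\le\kappa\eps$.} We have $\chi(\pi')\ge8\eps$ and $p\ge1-\exp(-\xi)\ge\frac12\min\{\xi,1\}$. Also $\kappa\eps\xi\ge\delta$, since $\ln(\ell/\eps)\ge1$. Lemma~\ref{l:near} and \eqref{e:guess} give
\[
V_N(\Sigma(\pi)\mid\pi')\le R(\pi')-\kappa\eps\min\{\xi,1\}\le R(\pi')-\delta\le R(\tau_\pi)=R(\pi).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:evidence}}\label{a:evidence}

\begin{proof}
Write $V_\theta(\sigma)$ for the value of a one-record signal to type $\theta$.

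\emph{Upper bound.} Every feasible menu is an evidence mechanism, so $\Rev_N\le\Ev_N$. Given an $N$-record evidence mechanism $(\Sigma,t)$, define a one-record signal $\sigma(\theta')$ as follows. Place the actual record at a uniformly drawn position, and fill the other $N-1$ positions with independent simulated records. Report the position, the message of $\Sigma(\theta')$, and the messages of $\pi_{\theta'}$ on the simulated records.

Payoffs are additive across records, so $V_{\theta'}(\sigma(\theta'))$ equals the value of $\Sigma(\theta')$ to $\theta'$. If $\pi_\theta$ refines $\pi_{\theta'}$, then in the $N$-record problem $\theta$ can compute the reported messages of $\pi_{\theta'}$ herself. Hence $V_\theta(\sigma(\theta'))$ is at most the value of $\Sigma(\theta')$ to $\theta$. Since $\sigma(\theta')$ depends continuously on $(\pi_{\theta'},\Sigma(\theta'))$, the menu $(\sigma,t)$ is a one-record evidence mechanism. It has the same revenue.

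\emph{Lower bound.} Fix a one-record evidence mechanism $(\sigma,t)$. Participation implies $t\le1$. Let $W(\theta)=V_\theta(\sigma(\theta))-t(\theta)\ge0$. Fix $\lambda\in(0,1)$ and put $\eps=\lambda^2$.

By Lusin's theorem, $(\sigma,t)$ is continuous on a compact set $\Theta_0$ with $F(\Theta_0)\ge1-\lambda$. By compactness, there is $q=2^h$ that bounds the number of messages of $\pi_\theta$ and $\sigma(\theta)$ on $\Theta_0$. The functions $e(\pi_{\theta'}\mid\pi_\theta)$ and $V_\theta(\sigma(\theta'))-t(\theta')-W(\theta)$ are continuous on $\Theta_0^2$, and the second is nonpositive wherever the first vanishes. So there is $\delta>0$ such that, on $\Theta_0^2$,
\begin{equation}\label{e:nearIC}
e(\pi_{\theta'}\mid\pi_\theta)<\delta\quad\Longrightarrow\quad V_\theta(\sigma(\theta'))-t(\theta')\le W(\theta)+\eps .
\end{equation}
Let $r=\lceil q^2\delta^{-1}\ln(\ell/\eps)\rceil$ and $b=\lceil\ell r/\eps\rceil$. Choose a finite set $\Theta_1\subseteq\Theta_0$ such that each $\theta\in\Theta_0$ has some $\theta^\circ\in\Theta_1$ with
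\[
d(\pi_\theta,\pi_{\theta^\circ})\le\eps/b,\qquad d(\sigma(\theta),\sigma(\theta^\circ))\le\eps,\qquad|t(\theta)-t(\theta^\circ)|\le\eps .
\]
Let $\gamma$ be the join of the state and the signals $\pi_{\theta'}$ for $\theta'\in\Theta_1$. For all large $N$, condition \eqref{e:cond} holds for every type in $\Theta_0$.

For each $\theta'\in\Theta_1$ with $t(\theta')\ge0$, offer the locked signal with key $\pi_{\theta'}$, content $\sigma(\theta')$ and grid $\gamma$, at price $(1-\lambda)t(\theta')$. Also offer no information at price zero. Assign every type her best item, breaking ties in a fixed order. This menu is feasible, and all payments are nonnegative.

Take $\theta\in\Theta_0$ with $t(\theta)>9\lambda$. The item of $\theta^\circ$ is offered. By Lemma~\ref{l:value}(a), its value to $\theta$ is at least $V_\theta(\sigma(\theta))-3\eps$, so its net value is at least
\[
W(\theta)+\lambda t(\theta)-4\eps>5\eps .
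\]
By Lemma~\ref{l:value}(c), any item with $e(\pi_{\theta'}\mid\pi_\theta)\ge\delta$ is worth at most $5\eps$. She therefore chooses an item $\theta'$ to which \eqref{e:nearIC} applies. By Lemma~\ref{l:value}(b), its net value is at most $W(\theta)+\lambda t(\theta')+5\eps$. Comparing the two bounds gives $t(\theta')\ge t(\theta)-9\lambda$, so she pays at least $t(\theta)-10\lambda$.

This last bound is trivial for the other types in $\Theta_0$. Hence $\Rev_N(F)\ge\int t\,dF-11\lambda$ for all large $N$. Since $\lambda$ and $(\sigma,t)$ were arbitrary, $\liminf_N\Rev_N(F)\ge\Ev_1(F)$.
\end{proof}

\subsection{Proof of Corollary \ref{c:closed}}\label{a:closed}

\begin{proof}
Part (a) is the case $v=1$ of part (b). Let $w^*$ maximize $wP(v\ge w)$. Offer full information at price $w^*R(\pi)$ to anyone who reports $\pi$, with the option not to buy. Reporting a coarser signal weakly raises the price. This is therefore an evidence mechanism, and it has the stated revenue.

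Conversely, fix $\pi$. The types with this signal can imitate one another, and they value $\sigma$ at $v\,V(\sigma\mid\pi)$, where $V(\sigma\mid\pi)\in[0,R(\pi)]$. A seller of at most $R(\pi)$ units to one buyer with private value $v$ per unit earns at most $R(\pi)\max_wwP(v\ge w)$ \citep{My,RZ}. Integrate over $\pi$ and apply Proposition~\ref{p:evidence}.
\end{proof}

\subsection{Proof of Proposition \ref{p:limits}}\label{a:limits}

\begin{proof}
\emph{Part a.} Let $D=10^4$. States and actions are vectors in $\{-1,1\}^{D+1}$, the prior is uniform, and
\[
u(a,\omega)=100\,a^0\omega^0+\frac1D\sum_{k=1}^Da^k\omega^k .
\]
Type $0$ observes $\omega^0$ and has probability $100/101$. There are $J=10^8N2^N$ other types, which share the remaining probability equally. Type $j$ observes a \emph{mask} of $D$ binary digits of $x$, with disjoint sets of digits for different $j$. For each $k$, she also observes $\omega^k$ if the $k$th digit is $0$, and $\omega^0\omega^k$ if it is $1$. Her signal is independent of $\omega^0$. The valuations are $1$ for type $0$ and $100.5$ for the others.

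Take a feasible menu. Let $\Sigma$ be the signal of type $0$ and let $c\in[0,1]$ be its value to her. Its message determines her optimal plan $\Phi:\{-1,1\}^N\to\{-1,1\}^{N\times D}$, which maps her own messages to her actions on coordinates $1,\dots,D$. For an array $v$, put $C(v)=\frac1{ND}\sum_{i,k}v_{ik}\omega_i^k$. The array $v^*$ that she plays satisfies $\E\,C(v^*)=c$.

Fix $j$ and let $M_j$ be her masks on all records. Write $C=C_0+C_1$, where $C_0$ and $C_1$ collect the terms with mask digit $0$ and $1$. Let $\Delta_j\in[0,1]$ be the maximum of $|C_0(v)-C_1(v)|$ over the range of $\Phi$, which has at most $2^N$ elements. Write $\boldsymbol\omega$ for the vector of all states. If $M_j$ were independent of $(\Phi,\boldsymbol\omega)$, each difference would be an average of $ND$ independent random signs. The sub-Gaussian maximal inequality would then give
\[
\E\Delta_j\le\sqrt{2\ln(2^{N+1})/(ND)}<0.02 .
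\]
The masks are independent of one another and of $\boldsymbol\omega$, and $\Phi$ takes at most $2^{ND2^N}$ values. So the mutual informations satisfy
\[
\sum_jI(M_j;\Phi,\boldsymbol\omega)\le I(M_1,\dots,M_J;\Phi\mid\boldsymbol\omega)\le ND2^N\ln2 .
\]
By Pinsker's and Jensen's inequalities, the total variation distance from independence, averaged over $j$, is at most $\sqrt{ND2^N\ln2/(2J)}<0.01$. Hence the average of $\E\Delta_j$ over $j$ is at most $0.03$.

Suppose that type $j$ buys $\Sigma$. She can compute $C_0$, so let $\hat v$ maximize it over the range of $\Phi$. Then
\[
C_1(\hat v)\ge C_0(\hat v)-\Delta_j\ge C_0(v^*)-\Delta_j\ge\tfrac12C(v^*)-\tfrac32\Delta_j .
\]
On record $i$, let her draw $k$ uniformly. If its mask digit is $1$, she plays $a_i^0=\hat v_{ik}\,\omega_i^0\omega_i^k$. Otherwise she tosses a fair coin. She acts on the other coordinates as she would without $\Sigma$. This gains $100\,\E\,C_1(\hat v)$, whose average over $j$ is at least $50c-4.5$.

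Type $0$ pays at most $c$. By incentive compatibility, the other types pay on average at most $100.5-(50c-4.5)+c=105-49c$. Revenue is therefore at most $(105+51c)/101\le156/101$. The efficient surplus is $200.5/101$, and $156/200.5<4/5$.

\medskip\noindent
\emph{Part b.} First consider one record, and a signal that always leads the informed type to the optimal price. It sends disjoint sets of messages at values $2$ and $3$. Call a message ``low'' if it is sent at value $2$, and ``high'' otherwise. Let $\alpha$ be the probability of ``low'' at value $6$. The uninformed type can charge $3$ after ``high'' and either $2$ or $6$ after ``low.'' She earns at least $\max\{8-\alpha,\ 6+3\alpha\}/3\ge5/2$. So the signal is worth at least $1/2$ to her.

For $\eta\in(0,1)$, call a record \emph{active} if $x\le\eta$. Define two types who see whether a record is active, and who learn its state if it is not. On active records, the first learns whether the value is $6$ and the second learns nothing more. The first type's valuation is $\eta/3$. Let $\T$ contain these two types for every $\eta=1/(4n)$, $n\ge1$. Any signal that reveals the state guesses them with error at most $\eta$, so $\T$ is totally bounded.

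Fix $N$ and take $\eta=1/(4N)$. Suppose that $\Sigma$ leads the first type to the optimal price on every record. Condition on record $i$ being the only active record and on the states of the others, all of which both types observe. Then $\Sigma$ is a one-record signal of the kind above, so it gives the second type at least $1/2$ on record $i$. Her conditional gain is nonnegative on every other event she observes. Hence $\Sigma$ is worth at least
\[
\tfrac12\,\eta(1-\eta)^{N-1}\ge\tfrac38\,\eta>\tfrac13\,\eta
\]
to her. This exceeds the first type's valuation, so the second type earns a positive rent.
\end{proof}

\end{document}
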